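\documentclass[aps,prd,onecolumn,amssymb]{revtex4}
\usepackage{bm,amsmath,amsfonts}
\DeclareMathOperator{\sech}{sech}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Composite kinks without fine-tuning and their asymptotic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the coupled $\phi^4$ and sine-Gordon models in which Katsura found an exact composite kink at the fine-tuned value $\beta=1/\sqrt2$. We show that the composite kink exists, and saturates a Bogomol'nyi-type bound, for every $\beta>0$. For the exact kink we classify the bound states of the fluctuation operator at every coupling $d$, including those that could be embedded in the continuum. We then prove that this kink is asymptotically stable, at any velocity and under all small finite-energy perturbations, when $d^2>d_c^2$ and $d^2\ne6$. Here $0.40<d_c^2<0.41$ marks the disappearance of an internal mode. The result includes the original model $d=1$ and persists when $\beta$ is slightly detuned.
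\end{abstract}

\maketitle

\section{Introduction}

Kinks are among the few nonperturbative objects of field theory that can be analyzed in detail~\cite{Rajaraman,Manton}. For one scalar field in 1+1 dimensions, Bogomol'nyi's argument~\cite{Bogo} yields the profile and the mass, and the conservation laws keep a perturbed kink close to one of its translates~\cite{HPW}. It is much harder to show that the perturbation is radiated away. This property is called asymptotic stability. For general finite-energy perturbations it fails for the sine-Gordon kink, which can wobble forever~\cite{Cuenda}, although it holds in weighted spaces~\cite{ChenLuhrmann}. For the $\phi^4$ kink it was proved under odd perturbations~\cite{KMM1}. Kowalczyk {\it et al.} gave a criterion that needs no symmetry~\cite{KMMV}, and Chen {\it et al.} recently extended it to kinks with an internal mode~\cite{CLY}. These criteria concern a single field. They require a Darboux transform of the scalar fluctuation operator to have a repulsive potential.

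For two fields, exact kinks can be sought with trial orbits~\cite{RajaramanPRL} or superpotentials~\cite{Bazeia}. Katsura combined the two ideas~\cite{Katsura} in a model motivated by the domain walls of multiferroic GdFeO$_3$~\cite{Tokunaga}. At one value of a parameter $\beta$ he found that a $\phi^4$ kink and a sine-Gordon kink form an exact composite, which saturates a Bogomol'nyi-type bound. He left its stability as an open question. Other couplings of these fields have since been constructed~\cite{Aguirre} or studied numerically~\cite{Azizi}; see also Ref.~\cite{Alonso}. Nondegeneracy and energetic stability have been proved for some other two-component kinks~\cite{Alama,Jendrej}. These properties do not imply that perturbations decay.

In this paper, we strengthen the result of Ref.~\cite{Katsura} in two directions. First, the composite kink and the saturated bound exist for all $\beta$ (Secs.~\ref{sec:kink} and \ref{sec:mass}). Second, and this is our main result, the composite kink is asymptotically stable on an open set of parameters that contains Katsura's original solvable model (Sec.~\ref{sec:stab}). The proof rests on an exact analysis of the two-channel fluctuation problem (Sec.~\ref{sec:spec}). Because the two fields have different masses, this problem could have bound states inside the continuum, an obstruction that is absent for a single field with equal vacuum masses.

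We use several ideas from earlier work. The existence of monotone fronts in cooperative systems is classical~\cite{Volpert,Alama}, and the splitting of the potential in Sec.~\ref{sec:mass} is an instance of the decoupling of Ghoussoub and Pass~\cite{GP}. Our first result applies these ideas, and we give short direct proofs. The use of monodromy to locate eigenvalues is in the spirit of Ref.~\cite{BY}. The virial estimate is adapted from Refs.~\cite{KMM2,KMMV}. The strategy of combining it with a frequency-space estimate, in place of a Darboux transformation, is due to Cuccagna and Maeda~\cite{CM}.

\section{Model}
\label{sec:model}

Let $\Phi=(\phi,\psi)$ be a pair of real fields with
\begin{align}
{\cal L}&=\tfrac12\partial_\alpha\phi\,\partial^\alpha\phi+\tfrac12\partial_\alpha\psi\,\partial^\alpha\psi-U(\phi,\psi),\nonumber\\
U&=\tfrac14(1-\phi^2)^2+\tfrac12\sin^2\beta\psi+\tfrac D2(\phi-\cos\beta\psi)^2,
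\label{eq:U}
\end{align}
where $\beta>0$ and $D=d^2>0$. This is the Lagrangian ${\cal L}_d$ of Ref.~\cite{Katsura} with $\beta$ left free. At $D=1$ it reduces to the original model, $U=\phi^4/4-\phi\cos\beta\psi+3/4$. The equation of motion is
\begin{equation}
\Phi_{tt}-\Phi_{xx}+\nabla U(\Phi)=0 .
\label{eq:eom}
\end{equation}

All pairs of neighboring vacua are related by symmetries, so we fix the sector $\Phi(\pm\infty)=\Phi_\pm$ with $\Phi_-=(-1,-\pi/\beta)$ and $\Phi_+=(1,0)$. At both vacua the Hessian $U''$ equals ${\rm diag}(2+D,\beta^2)$. They are the only zeros of $U$ in the rectangle ${\cal B}=[-1,1]\times[-\pi/\beta,0]$, and
\begin{equation}
U_{\phi\psi}=D\beta\sin\beta\psi\le0\quad\text{in }{\cal B}.
\label{eq:coop}
\end{equation}
Katsura's solution exists at $\beta=1/\sqrt2$ for every $D$. It is the curve in ${\cal B}$ given by
\begin{equation}
\phi_0(x)=\cos\beta\psi_0(x)=\tanh(x/\sqrt2).
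\label{eq:exact}
\end{equation}
Below, $\|\cdot\|$ and $\|\cdot\|_1$ are the $L^2$ and $L^1$ norms on the line, and $\la f,g\ra=\int f\cdot g$.

\section{Kink solutions}
\label{sec:kink}

We will show that {\it for all $\beta,D>0$ the static energy $E=\int(\frac12|\Phi'|^2+U)\,dx$ attains its infimum $M$ in the sector at a solution $K=(\phi_0,\psi_0)$ with $\phi_0',\psi_0'>0$.}

Cutting $\phi$ off at $\pm1$ and replacing $\beta\psi$ by $-\arccos(\cos\beta\psi)$ does not increase $E$. We can therefore take a minimizing sequence $\Phi_n$ with values in ${\cal B}$, translated so that $\phi_n(0)=0$. A subsequence converges locally uniformly to some $K$ with $E[K]\le M$. Since its energy is finite, $K$ tends to $\Phi_+$ or $\Phi_-$ at each end.

Suppose that $K(-\infty)=\Phi_+$. For large $r$ and then large $n$, the part of $\Phi_n$ on $(-\infty,-r]$ can be completed to a configuration of the sector at arbitrarily small cost. Its energy is thus at least $M-o(1)$. The part on $[0,\infty)$ has energy at least $\int_0^1(1-\phi^2)\,d\phi/\sqrt2>0$, which contradicts $E[\Phi_n]\to M$. The other end is treated in the same way. Hence $K$ is a minimizer. It solves $K''=\nabla U(K)$ and approaches the vacua exponentially.

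For $s>0$, form the componentwise maximum and minimum of $K$ and $K(\cdot+s)$. By Eq.~(\ref{eq:coop}) their energies add up to at most $2M$, so both are minimizers and hence smooth solutions. Again by Eq.~(\ref{eq:coop}), each component $z_i\ge0$ of the maximum minus $K$ obeys $z_i''\le Cz_i$. It is therefore either positive everywhere or identically zero. The latter is impossible because $\int[K_i(x+s)-K_i(x)]\,dx>0$. Thus $K_i$ is increasing, and the same differential inequality for $K_i'$ gives $K_i'>0$.

The fluctuation operator
\begin{equation}
L=-\partial_x^2+U''(K)
\end{equation}
annihilates $K'$. For $\xi=(\phi_0'f_1,\psi_0'f_2)$ of compact support, integration by parts gives
\begin{equation}
\la\xi,L\xi\ra=\int\left[(\phi_0'f_1')^2+(\psi_0'f_2')^2-U_{\phi\psi}\,\phi_0'\psi_0'\,(f_1-f_2)^2\right]dx .
\end{equation}
By Fatou's lemma this holds with $\ge$ for all $\xi\in H^1$. Since $U_{\phi\psi}<0$ along $K$, we have $L\ge0$, and the kernel of $L$ is spanned by $K'$.

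\section{Kink mass}
\label{sec:mass}

In this section we show that {\it for all $\beta,D>0$ the kink saturates a Bogomol'nyi-type bound with a superpotential $W=W_1(\phi)+W_2(\psi)$, and only its translates do so.}

The orbit of $K$ has the form $\cos\beta\psi=F(\phi)$, where $F$ is an increasing homeomorphism of $[-1,1]$. Define $A$ and $B$ on $(-1,1)$ by
\begin{equation}
A(\phi_0(x))=\tfrac12\phi_0'(x)^2,\qquad B(\cos\beta\psi_0(x))=\tfrac12\psi_0'(x)^2,
\end{equation}
and extend them by zero. Regard $U$ as a function of $\phi$ and $z=\cos\beta\psi$, and put $R=U-A(\phi)-B(z)$. The first integral $\frac12|K'|^2=U(K)$ shows that $R$ vanishes on the orbit. The equation for $\phi_0$ reads $A'(\phi)=U_\phi(\phi,F(\phi))$, so that $\partial_\phi R=D[F(\phi)-z]$. Therefore
\begin{equation}
R=D\int_{F^{-1}(z)}^{\phi}[F(s)-z]\,ds\ge0\qquad(|\phi|\le1),
\label{eq:R}
\end{equation}
with equality only on the orbit. For $|\phi|>1$ we have $R>0$, since $U$ increases with $|\phi|$ there.

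Set $W_1'=\sqrt{2A(\phi)}$ and $W_2'=\sqrt{2B(\cos\beta\psi)}$. Then $U=\frac12W_1'^2+\frac12W_2'^2+R$, and every configuration in the sector satisfies
\begin{equation}
E=W(\Phi_+)-W(\Phi_-)+\int\left[\tfrac12(\phi'-W_1')^2+\tfrac12(\psi'-W_2')^2+R\right]dx .
\label{eq:BPS}
\end{equation}
The integral vanishes for $K$, so $M=W(\Phi_+)-W(\Phi_-)$. Conversely, suppose that it vanishes. Then $\phi'=W_1'(\phi)$ makes $\phi$ a translate of $\phi_0$, the inequality $\psi'\ge0$ keeps $\psi$ in $[-\pi/\beta,0]$, and $R=0$ determines $\psi$. The construction applies to any solution in the sector with $\phi',\psi'>0$, so $K$ is also the only such solution up to translation.

At $\beta=1/\sqrt2$ the map $F$ is the identity, and Eq.~(\ref{eq:R}) becomes Katsura's constraint term $\frac D2(\phi-\cos\beta\psi)^2$. For other $\beta$ we have no closed form for $W$, but the mass obeys, for every $D$,
\begin{equation}
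0\le M^2-\Big(\frac{2\sqrt2}{3}+\frac2\beta\Big)^2\le\frac43\Big(\frac1\beta-\sqrt2\Big)^2 .
\label{eq:Mbounds}
\end{equation}
For the lower bound, drop the last term of Eq.~(\ref{eq:U}) and add the $\phi^4$ and sine-Gordon masses. For the upper bound, note that $\phi=\cos\beta\psi=\tanh kx$ has energy $k(2/3+\beta^{-2})+4/(3k)$, and minimize over $k$. At $\beta=1/\sqrt2$ we recover $M=8\sqrt2/3$.

\section{Fluctuation spectrum}
\label{sec:spec}

We call a nonzero solution of $L\xi=\lambda\xi$ with $\lambda\ge0$ {\it nonradiating} if $\xi'\to0$ as $|x|\to\infty$. This includes all eigenfunctions, embedded or not, and the threshold states that have no oscillating tail. The condition needed for stability is
\begin{equation}
\text{every nonradiating solution is a multiple of }K'.\tag{S}
\end{equation}

We will show the following. {\it Let $\beta=1/\sqrt2$. There is a number $D_c=d_c^2\in(0.40,0.41)$ such that the only nonradiating solutions besides $K'$ are one even internal mode for $D<D_c$, one state at the lower threshold for $D=D_c$, and one state at the upper threshold for $D=6$. In particular, {\rm (S)} holds if and only if $D>D_c$ and $D\ne6$.}

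Put $y=x/\sqrt2$, $S=\sech y$ and $T=\tanh y$. In this section $\lambda$ denotes the eigenvalue of $2L$, and derivatives and norms of $\xi=(a,b)$ refer to $y$. By Eq.~(\ref{eq:exact}), the equations are
\begin{align}
-a''+(4+2D-6S^2)\,a-\sqrt2DS\,b&=\lambda a,\label{eq:a}\\
-b''+[1-(2-D)S^2]\,b-\sqrt2DS\,a&=\lambda b.\label{eq:b}
\end{align}
The thresholds are $1$ and $4+2D$, and the zero mode is $\xi_0=(S^2,\sqrt2S)$. The coefficients converge exponentially. Near each end there is therefore a basis of solutions asymptotic, with their derivatives, to those of the system with $S=0$~\cite{CL}.

\subsection{Below the continuum}

For $\lambda\le1$, nonradiating solutions lie in the space ${\cal X}$ of pairs with $a,a',b',Sb\in L^2$. On ${\cal X}$ consider the quadratic form of $2L-1$,
\begin{equation}
Q_D=\int\left[a'^2+(3-6S^2)a^2\right]dy+\int\left[b'^2-2S^2b^2\right]dy+D\|\sqrt2a-Sb\|^2 .
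\label{eq:Q}
\end{equation}
The operator $-\partial_y^2-6S^2$ has the eigenvalues $-4$ and $-1$, with eigenfunctions $S^2$ and $ST$, and the continuum $[0,\infty)$. The second integral equals $\int_{-1}^1[(1-T^2)b_T^2-2b^2]\,dT$. Relative to $\|Sb\|^2=\int b^2dT$, it is diagonalized by the Legendre polynomials, with eigenvalues $l(l+1)-2$.

Even and odd pairs decouple. For odd pairs, $Q_D\ge2\|a\|^2+D\|\sqrt2a-Sb\|^2$, which is positive unless $\xi=0$. This excludes odd nonradiating solutions with $\lambda\le1$.

For even pairs, let $\nu(D)$ be the second min-max value of $Q_D/(\|a\|^2+\|Sb\|^2)$. It is continuous and nondecreasing in $D$. The first value is negative, as $\xi_0$ shows. Values below $1$ are eigenvalues, because adding the compact form $\int S^2(6a^2+3b^2)\,dy$ makes the quotient at least $1$. There are three cases.
\begin{itemize}
\item If $\nu>0$, there is no further nonradiating solution with $\lambda\le1$. Together with $\xi_0$ it would span a plane on which $Q_D\le0$.
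\item If $\nu=0$, the corresponding eigenvector is a nonradiating solution with $\lambda=1$.
\item If $\nu<0$, then $2L$ has a second eigenvalue below $1$, since compactly supported pairs are dense in ${\cal X}$. It is positive by Sec.~\ref{sec:kink}.
\end{itemize}

The function $\nu$ has at most one zero. Suppose that $\nu(D_1)=\nu(D_2)=0$ with $D_1<D_2$. On the span of the first two eigenvectors at $D_2$ we have $Q_{D_1}\le Q_{D_2}\le0$, and some $\xi\ne0$ in this span has $Q_{D_1}(\xi)\ge0$. Then $\xi$ is the second eigenvector and $\sqrt2a=Sb$. Equation~(\ref{eq:a}) reduces to $-a''-6S^2a=-3a$, which forces $a=b=0$, a contradiction.

To locate the zero, introduce the unit vectors $e_1=\sqrt3S^2/2$ and $e_2=S/\sqrt2$. Their overlap $s=\la e_1,e_2\ra$ satisfies $s^2=3\pi^2/32<1$. On the plane $a=\alpha_1e_1$, $Sb=\alpha_2e_2$,
\begin{equation}
Q_D=(2D-1)\alpha_1^2+(D-2)\alpha_2^2-2\sqrt2Ds\,\alpha_1\alpha_2 .
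\end{equation}
The determinant is $2-5D+2D^2(1-s^2)$, so this form is negative definite at $D=2/5$. Hence $\nu(0.40)<0$.

In the other direction, the spectra quoted above give, for even pairs,
\begin{equation}
Q_D\ge Q^+-4\la a,e_1\ra^2-6\la Sb,e_2\ra^2,\qquad
Q^+=3\|a\|^2+4\|Sb\|^2+D\|\sqrt2a-Sb\|^2 .
\end{equation}
Thus $Q_D$ has at most two nonpositive directions, and there is at most one solution besides $\xi_0$. The form $Q^+$ is given by a constant $2\times2$ matrix acting on $(a,Sb)$. Inverting it, we find that the nonzero eigenvalues of the subtracted form relative to $Q^+$ are those of
\begin{equation}
\Gamma=\frac1{12+11D}\begin{pmatrix}4(4+D)&4\sqrt3Ds\\4\sqrt3Ds&6(3+2D)\end{pmatrix}.
\end{equation}
We have $(12+11D)^2\det(\Gamma-1)=(4-7D)(6+D)-9\pi^2D^2/2$. At $D=0.41$ the first term is $7.2433$ and the second exceeds $7.46$. One eigenvalue of $\Gamma$ is then below $1$, so $Q_D$ is bounded below by a positive multiple of $Q^+$ on a subspace of codimension one. Hence $\nu(0.41)>0$. We define $D_c$ as the zero of $\nu$.

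\subsection{Inside the continuum}

For $\lambda>4+2D$ both channels oscillate at infinity, and no solution is nonradiating. Let $1<\lambda\le4+2D$ and $\kappa=(4+2D-\lambda)^{1/2}\ge0$. The solutions with $\xi'\to0$ at $+\infty$ form a one-dimensional space. It is spanned by the Frobenius series in $\zeta=e^{-y}$,
\begin{equation}
a=\zeta^\kappa\sum_{n\ge0}a_n\zeta^{2n},\qquad b=\zeta^{\kappa+1}\sum_{n\ge0}b_n\zeta^{2n},\qquad a_0=1 .
\end{equation}
Indeed, $S=2\zeta/(1+\zeta^2)$, and the recursion only requires division by $\kappa^2-(\kappa+2n)^2$ for $n\ge1$ and by $1-\lambda-(\kappa+1+2n)^2$ for $n\ge0$. These numbers do not vanish. The series converge near $\zeta=0$, which is a regular singular point.

Since $\zeta^2=(1-T)/(1+T)$, and the same argument applies at $-\infty$, a nonradiating solution has the form
\begin{equation}
a=S^\kappa P_1(T),\qquad b=S^{\kappa+1}P_2(T),
\end{equation}
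with $P_1,P_2$ analytic near $[-1,1]$. Let ${\cal D}_\kappa=(1-T^2)\partial_T^2-2(\kappa+1)T\partial_T-\kappa(\kappa+1)$. Equations~(\ref{eq:a}, \ref{eq:b}) become
\begin{align}
({\cal D}_\kappa+6)P_1&=-\sqrt2DP_2,\label{eq:P1}\\
(1-T^2)({\cal D}_{\kappa+1}+2-D)P_2+[(\kappa+1)^2+\lambda-1]P_2&=-\sqrt2DP_1.\label{eq:P2}
\end{align}
The only finite singular points are $T=\pm1$, so $P_1$ and $P_2$ extend to entire functions. The vector $(P_1,T\partial_TP_1,P_2,T\partial_TP_2)$ obeys a first-order system whose matrix is $O(1/|T|)$ at infinity, so it grows at most polynomially. Hence $P_1$ and $P_2$ are polynomials.

By Eq.~(\ref{eq:P2}), $P_2\ne0$. Take it monic of degree $n$, and note that ${\cal D}_\kappa T^n=-(n+\kappa)(n+\kappa+1)T^n+\cdots$. The coefficient of $T^{n+2}$ on the left of Eq.~(\ref{eq:P2}) is $(n+\kappa+1)(n+\kappa+2)-2+D>0$, so $P_1$ has degree $n+2$. The leading term of Eq.~(\ref{eq:P1}) then requires
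\begin{equation}
(n+\kappa+2)(n+\kappa+3)=6 .
\end{equation}
This forces $n=\kappa=0$. In particular, there are no embedded eigenvalues.

In the remaining case, $\lambda=4+2D$ and $P_2=1$. Equation~(\ref{eq:P2}) gives $\sqrt2DP_1=D(1-T^2)-\lambda$. Since $({\cal D}_0+6)(1-T^2)=4$, Eq.~(\ref{eq:P1}) becomes $4D-6\lambda=-2D^2$, or $(D-6)(D+2)=0$. So a solution exists only at $D=6$, where it is
\begin{equation}
\lambda=16,\qquad a=\frac1{\sqrt2}\Big(S^2-\frac83\Big),\qquad b=S .
\end{equation}
This completes the classification.

\section{Asymptotic stability}
\label{sec:stab}

For $|v|<1$, write $\gamma=(1-v^2)^{-1/2}$, $K_v(x)=K(\gamma x)$ and ${\bm K}_v=(K_v,-vK_v')$. Our main result is the following.

{\it Suppose that {\rm (S)} holds, and let $|v_0|<1$. If the initial data $(\Phi,\Phi_t)$ lie at a sufficiently small distance $\delta$ from ${\bm K}_{v_0}$ in $H^1\times L^2$, then the solution of Eq.~(\ref{eq:eom}) is global and stays within $O(\delta)$ of the translates of ${\bm K}_{v_0}$. There are a velocity $v_\infty=v_0+O(\delta)$ and a $C^1$ function $X(t)$ with $\dot X\to v_\infty$ such that, on every bounded interval $I$,}
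\begin{equation}
\lim_{t\to\infty}\big\|(\Phi,\Phi_t)(t,\cdot+X(t))-{\bm K}_{v_\infty}\big\|_{H^1(I)\times L^2(I)}=0 .
\label{eq:main}
\end{equation}
{\it Moreover, {\rm (S)} holds on an open set of parameters $(\beta,D)$ that contains every point $(1/\sqrt2,D)$ with $D>D_c$ and $D\ne6$.}

We use the weights
\begin{equation}
\rho=\sech\mu x,\qquad\tau=\tanh\mu x,\qquad\sigma=\rho^{\eps},\qquad0<\eps\le1/6 .
\end{equation}
Here $\mu>0$ is fixed so small that $K_v-\Phi_\pm$ (for $\pm x>0$) and the derivatives of $K_v$ used below are $O(\rho^3)$ for $v$ near $v_0$. We will choose $\eps$ small, and then $\delta$ small depending on $\eps$. Constants $C$ are independent of $\eps$, $\delta$ and time. Constants $C_\eps$ may depend on $\eps$.

\subsection{Collective coordinates}

Equation~(\ref{eq:eom}) is locally well posed in ${\bm K}_{v_0}+H^1\times L^2$. As usual, the identities below are justified by approximation with smooth data. The total energy plus $v_0\la\Phi_t,\Phi_x\ra$ is conserved and has ${\bm K}_{v_0}$ as a critical point. Its second variation in the direction $(u,w)$ is
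\begin{equation}
\|w+v_0u_x\|^2+\gamma_0^{-2}\la u,L_0u\ra,\qquad L_0=-\partial_x^2+\gamma_0^2U''(K_{v_0}),
\end{equation}
where $\gamma_0=\gamma(v_0)$. The operator $L_0$ is a rescaled copy of $L$, so by Sec.~\ref{sec:kink} this form is coercive for $u\perp K_{v_0}'$. The remainder is cubic. The usual continuity argument~\cite{HPW,KMMV} shows that the solution is global and stays within $C\delta$ of the translates of ${\bm K}_{v_0}$. This orbital stability holds for all $\beta$ and $D$.

Let $\Omega({\bm f},{\bm g})=\la f_1,g_2\ra-\la f_2,g_1\ra$. From $\|K_v'\|^2=\gamma M$ we obtain
\begin{equation}
-\Omega(\partial_x{\bm K}_v,\partial_v{\bm K}_v)=\la K_v',K_v'+2v\,\partial_vK_v'\ra=\gamma^3M\ne0 .
\label{eq:nondeg}
\end{equation}
The implicit function theorem therefore gives $C^1$ functions $X(t)$ and $v(t)$ such that
\begin{equation}
(\Phi,\Phi_t)(t,x+X)={\bm K}_v+{\bm u},\qquad
\Omega({\bm u},\partial_x{\bm K}_v)=\Omega({\bm u},\partial_v{\bm K}_v)=0,
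\label{eq:orth}
\end{equation}
with ${\bm u}=(u,w)$ and $|v-v_0|+\|u\|_{H^1}+\|w\|\le C\delta$. The perturbation obeys
\begin{align}
{\bm u}_t&={\cal A}{\bm u}-(0,N)+(\dot X-v)\,\partial_x({\bm K}_v+{\bm u})-\dot v\,\partial_v{\bm K}_v,\label{eq:pert}\\
{\cal A}{\bm u}&=\big(vu_x+w,\;vw_x+u_{xx}-U''(K_v)u\big),\nonumber
\end{align}
where $N=\nabla U(K_v+u)-\nabla U(K_v)-U''(K_v)u=O(|u|^2)$.

The operator ${\cal A}$ is antisymmetric for $\Omega$, and it satisfies ${\cal A}\partial_x{\bm K}_v=0$ and ${\cal A}\partial_v{\bm K}_v=-\partial_x{\bm K}_v$. So ${\cal A}{\bm u}$ drops out when we differentiate the two constraints in time. Solving the resulting equations with Eq.~(\ref{eq:nondeg}), we find
\begin{equation}
|\dot X-v|+|\dot v|\le C\|\rho u\|^2 .
\label{eq:mod}
\end{equation}
Fix $t_1>2$. Our aim is to bound
\begin{equation}
J=\int_0^{t_1}\|\rho u\|^2\,dt
\end{equation}
uniformly in $t_1$. We write $\Delta$ for any error bounded by $C_\eps(\delta^2+\delta J)$, and $f\doteq g$ if $\int_0^{t_1}(f-g)\,dt=\Delta$.

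\subsection{Virial estimate}

Define
\begin{equation}
p=w+vu_x,\qquad q=\gamma^2(u_x+vw)=u_x+v\gamma^2p,\qquad Z=\sigma q+\sigma'u,
\end{equation}
and the local energy norm ${\cal N}^2=\int\sigma^4(|u|^2+|u_x|^2+|w|^2)\,dx$. We will show that
\begin{equation}
\int_0^{t_1}\left(\|Z\|^2+\eps^2\|\sigma^2u\|^2\right)dt\le CJ+\Delta,\qquad
\int_0^{t_1}{\cal N}^2dt\le C_\eps(\delta^2+J).
\label{eq:virial}
\end{equation}

Let $G(x,u)=U(K_v+u)-U(K_v)-\nabla U(K_v)\cdot u$, with partial derivatives $G_x$ and $G_u$. Let $j=w\cdot u_x+v(\frac12|w|^2+\frac12|u_x|^2+G)$. If the terms with $\dot X-v$ and $\dot v$ are omitted, Eq.~(\ref{eq:pert}) reads $u_t=p$, $w_t=vw_x+u_{xx}-G_u$. Direct differentiation then gives
\begin{align}
\partial_t(\gamma^4j)&=\partial_x\left(\tfrac12\gamma^4|p|^2+\tfrac12|q|^2-\gamma^2G\right)+\gamma^2G_x,\label{eq:id1}\\
\partial_t(\gamma^2u\cdot w)&=\partial_x(u\cdot q)+\gamma^4|p|^2-|q|^2-\gamma^2u\cdot G_u .\label{eq:id2}
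\end{align}
We integrate such identities against weights that are bounded by $C_\eps$ together with their derivatives. The total time derivatives contribute at most $C_\eps\delta^2$. By Eq.~(\ref{eq:mod}), the omitted terms contribute at most $C_\eps\delta J$. For the term $(\dot X-v)\partial_x{\bm u}$ this is seen by moving the derivative onto the weight and onto $K_v$. Both contributions are thus of type $\Delta$.

In the same way, the time derivative of $v\gamma^2\int f\sigma^k|u|^kdx$ gives the rule
\begin{equation}
\int f'\sigma^k|u|^k\,dx\doteq-k\int f\sigma^{k-1}|u|^{k-2}\,u\cdot Z\,dx\qquad(k=2,3),
\label{eq:ibp}
\end{equation}
whenever $f\sigma^k$ is such a weight.

Multiply Eq.~(\ref{eq:id1}) by $\vartheta(x)=\int_0^x\sigma^2$ and Eq.~(\ref{eq:id2}) by $\sigma^2/2$, add, and integrate. The $|p|^2$ terms cancel, and the terms with $q$ combine to $-\sigma q\cdot Z=-|Z|^2+\sigma'u\cdot Z$. Using Eq.~(\ref{eq:ibp}) with $k=2$ and $f=\sigma'/(2\sigma)=-\eps\mu\tau/2$, we obtain
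\begin{equation}
\|Z\|^2\doteq\tfrac12\eps\mu^2\|\rho\sigma u\|^2+\gamma^2\int\left[\sigma^2\left(G-\tfrac12u\cdot G_u\right)+\vartheta G_x\right]dx .
\end{equation}
Here $|\vartheta G_x|\le C|x|\rho^3|u|^2$ and $G-\frac12u\cdot G_u=O(|u|^3)$. With $J_Z=\int_0^{t_1}\|Z\|^2dt$ and $J_3=\int_0^{t_1}\!\int\sigma^2|u|^3dx\,dt$, it follows that
\begin{equation}
J_Z\le CJ+CJ_3+\Delta .
\label{eq:JZ}
\end{equation}

Next take $k=3$ and $f=\tau/\sigma$, for which $f'\ge\eps\mu/\sigma$. Since $|u|\le C\delta$, the Cauchy-Schwarz inequality gives $\eps\mu J_3\le C(\delta J_3J_Z)^{1/2}+\Delta$. Hence $J_3\le C\delta\eps^{-2}J_Z+\Delta$. For $\delta\ll\eps^2$, Eq.~(\ref{eq:JZ}) yields $J_Z\le CJ+\Delta$.

The choice $k=2$, $f=\tau\sigma^2$ gives
\begin{equation}
2\eps\mu\|\sigma^2u\|^2\doteq\mu(1+2\eps)\|\rho\sigma^2u\|^2+2\int\tau\sigma^3u\cdot Z\,dx .
\end{equation}
The last term is at most $\eps\mu\|\sigma^2u\|^2+\|Z\|^2/(\eps\mu)$. This proves the first inequality in Eq.~(\ref{eq:virial}). Finally, Eq.~(\ref{eq:id2}) with the weight $\sigma^4$ bounds the time integral of $\|\sigma^2p\|^2$ by that of $C(\|Z\|^2+\|\sigma^2u\|^2)$, up to $\Delta$. Since $u_x$ and $w$ are linear combinations of $p$ and $q$, the second inequality follows.

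\subsection{Estimate at fixed frequency}
\label{sec:freq}

This is where (S) enters. Let $Y_\omega(x)$ be continuous in $\omega\in\mathbb R$, with $|Y_\omega|\le C\rho$ and $\la K_{v_0}',Y_0\ra\ne0$. Suppose that $a$, $a'$, $g$, $f$, $h$ are integrable complex vector functions with
\begin{equation}
(L_0-\omega^2)a=g+\omega f+h' .
\label{eq:stat}
\end{equation}
We claim that, uniformly in $\omega$,
\begin{equation}
\|\rho^{1/2}a\|\le C\left(\|g\|_1+\|f\|_1+\|h\|_1+|\la a,Y_\omega\ra|\right).
\label{eq:res}
\end{equation}

Write $L_0=-\partial_x^2+{\rm diag}(m_i^2)+V$ with $V=O(\rho^3)$. Put $b=a'+h$, $H=g+\omega f-Va$ and $\kappa_i^2=m_i^2-\omega^2$ with ${\rm Re}\,\kappa_i\ge0$. Then $b_i'=\kappa_i^2a_i-H_i$, and $a$ and $b$ vanish at infinity. Dropping the index $i$, we have
\begin{equation}
b+\kappa a=\int_x^\infty e^{-\kappa(s-x)}(H+\kappa h)\,ds,\qquad
b-\kappa a=-\int_{-\infty}^xe^{-\kappa(x-s)}(H-\kappa h)\,ds .
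\label{eq:volt}
\end{equation}
If $\kappa$ is imaginary, these formulas hold for both of its signs. In all cases $|b|$ and $|\kappa a|$ are at most $\|H\|_1+|\kappa|\,\|h\|_1$.

If Eq.~(\ref{eq:res}) were false, there would be a sequence with $\|\rho^{1/2}a_n\|=1$ along which its right-hand side tends to zero. Note that $\|Va_n\|_1\le C$. If $|\omega_n|\to\infty$, the bound on $|\kappa a|$ makes $a_n\to0$ uniformly, which is impossible. We may thus assume that $\omega_n\to\omega$. Then $b_n$ is uniformly bounded, $a_n+\int_0^xh_n$ is uniformly Lipschitz, and $|a_n|\le C(1+|x|)$. A subsequence converges locally uniformly to some $a$, and by dominated convergence
\begin{equation}
L_0a=\omega^2a,\qquad\|\rho^{1/2}a\|=1,\qquad\la a,Y_\omega\ra=0 .
\end{equation}
The limit satisfies Eq.~(\ref{eq:volt}) with $h=0$, $b=a'$ and $H=-Va$.

If $\kappa>0$, both integrals vanish at both ends. If $\kappa=0$, the first formula shows that $a'\to0$ at $+\infty$, and the second shows it at $-\infty$. If $\kappa$ is imaginary, the same follows by adding the formulas for $\pm\kappa$. Thus $a$ is nonradiating. By (S), $\omega=0$ and $a$ is a nonzero multiple of $K_{v_0}'$. This contradicts $\la a,Y_0\ra=0$ and proves Eq.~(\ref{eq:res}).

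\subsection{Decay of the perturbation}

Let $r,r_1,r_2,r_3$ denote functions with $\|\sigma^2r\|\le C\delta{\cal N}$. By Eqs.~(\ref{eq:pert}, \ref{eq:mod}),
\begin{equation}
(\partial_t-v_0\partial_x)u=w+r_1,\qquad
(\partial_t-v_0\partial_x)w=u_{xx}-U''(K_{v_0})u+r_2+\partial_xr_3,
\label{eq:frozen}
\end{equation}
where $r_3=(\dot X-v_0)w$. Hence ${\cal P}u=(\partial_t-v_0\partial_x)r_1+r_2+\partial_xr_3$, with
\begin{equation}
{\cal P}=(\partial_t-v_0\partial_x)^2-\partial_x^2+U''(K_{v_0}).
\end{equation}

Let $\chi=\sigma^3$. Let $\eta(t)$ be a smooth cutoff supported in $[0,t_1]$ and equal to $1$ on $[1,t_1-1]$, with derivatives bounded independently of $t_1$. Put $\tilde u=\eta\chi u$. The commutator with $\chi$ is
\begin{equation}
[{\cal P},\chi]u=-2\chi'(v_0u_t+\gamma_0^{-2}u_x)-\gamma_0^{-2}\chi''u
=-\gamma_0^{-2}(2\chi'q+\chi''u)+\chi'r,
\end{equation}
and
\begin{equation}
\sigma^{-1}|2\chi'q+\chi''u|\le C\eps\left(|Z|+\eps\sigma^2|u|+\rho|u|\right).
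\end{equation}
The terms with derivatives of $\eta$ occur only on two unit time intervals, and after division by $\sigma$ they are $O(\delta)$ in $L^2$. Moving $\eta\chi$ inside the derivatives of $r_1$ and $r_3$, we obtain ${\cal P}\tilde u=g_1+\partial_tg_2+\partial_xg_3$, where by Eq.~(\ref{eq:virial})
\begin{equation}
\sum_i\int\|\sigma^{-1}g_i\|^2dt\le C\eps^2J+\Delta .
\label{eq:source}
\end{equation}

We also need the last constraint in Eq.~(\ref{eq:orth}). Put $\Lambda=\partial_vK_v|_{v=v_0}$ and $Y_0=K_{v_0}'+2v_0\Lambda'$, so that $\la K_{v_0}',Y_0\ra\neq0$ by Eq.~(\ref{eq:nondeg}). Eliminating $w$ by Eq.~(\ref{eq:frozen}), the constraint becomes $\la u,Y_0\ra+\partial_t\la u,\Lambda\ra=O(\delta{\cal N})$. Since $|1-\chi|\le C\eps|x|$, this gives
\begin{equation}
\la\tilde u,Y_0\ra+\partial_t\la\tilde u,\Lambda\ra=s_0+\partial_ts_1,\qquad
\int(s_0^2+s_1^2)\,dt\le C\eps^2J+\Delta,
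\label{eq:proj}
\end{equation}
where $s_1=\eta\la(\chi-1)u,\Lambda\ra$.

Now set
\begin{equation}
a(\omega,x)=e^{iv_0\omega x}\int e^{-i\omega t/\gamma_0^2}\,\tilde u(t,x)\,dt,\qquad
Y_\omega=e^{-iv_0\omega x}\,\frac{Y_0+i\omega\gamma_0^{-2}\Lambda}{1+|\omega|}.
\end{equation}
This transform turns $\gamma_0^2{\cal P}$ into $L_0-\omega^2$. So $a$ solves Eq.~(\ref{eq:stat}) with $|g|+|f|+|h|\le C\sum_i|\hat g_i|$, where the hat denotes the Fourier transform in time. By Eq.~(\ref{eq:proj}), $|\la a,Y_\omega\ra|\le C(|\hat s_0|+|\hat s_1|)$. Moreover,
\begin{equation}
\|\hat g_i\|_1^2\le\|\sigma\|^2\|\sigma^{-1}\hat g_i\|^2\le C\eps^{-1}\|\sigma^{-1}\hat g_i\|^2 .
\end{equation}
We square Eq.~(\ref{eq:res}), integrate over $\omega$, and use Plancherel's theorem with Eqs.~(\ref{eq:source}, \ref{eq:proj}). Since $\rho\le\rho^{1/2}\chi$, the result is
\begin{equation}
J\le C\eps J+C_\eps(\delta^2+\delta J).
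\end{equation}
Fixing first $\eps$ and then $\delta$ small, we conclude that $J\le C_\eps\delta^2$ for every $t_1$.

By Eq.~(\ref{eq:mod}), $\dot v$ is integrable, so $v$ has a limit $v_\infty$. By Eq.~(\ref{eq:virial}), ${\cal N}^2$ is integrable. Its time derivative is bounded, as follows from Eq.~(\ref{eq:pert}) after integration by parts. Hence ${\cal N}\to0$, and then $\dot X\to v_\infty$ by Eq.~(\ref{eq:mod}). This proves Eq.~(\ref{eq:main}).

\subsection{Detuning}

It remains to show that (S) is an open condition. Let $(\beta_n,D_n)\to(\beta,D)$, and center the kinks $K_n$ at the zero of $\phi$. In the variables $(\phi,\beta\psi)$, the ratio of the energy functionals tends uniformly to $1$. So $K_n$ is a minimizing sequence for the limiting problem, and $K_n\to K$ locally uniformly by Secs.~\ref{sec:kink} and \ref{sec:mass}. By monotonicity the convergence is uniform. Outside a fixed interval, $e=|K_n-K_n(\pm\infty)|^2$ then obeys $e''\ge ce$ with a fixed $c>0$. Thus the exponential decay of the tails and of $K_n'$ is uniform in $n$.

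Suppose that (S) fails for each $n$. There is then a nonradiating solution $a_n$ with $\|\rho^{1/2}a_n\|=1$ and $\la a_n,K_n'\ra=0$. The orthogonality is automatic for a positive eigenvalue and can be arranged otherwise. The function $a_n$ satisfies Eq.~(\ref{eq:volt}) with $v_0=0$ and $g=f=h=0$, since the condition $a_n'\to0$ excludes homogeneous terms. The compactness argument of Sec.~\ref{sec:freq} applies unchanged when the masses and the potential converge. It produces a nonradiating solution for $(\beta,D)$ that is orthogonal to $K'$, so (S) fails in the limit. The set where (S) holds is therefore open. Together with Sec.~\ref{sec:spec}, this completes the proof.

\section{Generalized model}

The proof of Eq.~(\ref{eq:main}) used neither the number of fields nor the explicit potential. It applies to a kink of any number of fields with a smooth potential, provided that the Hessians at the two vacua are equal and positive definite, $L\ge0$, and (S) holds.

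An example is the multiparameter family of Ref.~\cite{Katsura},
\begin{equation}
U=\tfrac14(1-\phi^2)^2+\tfrac12\sin^2\frac{\psi}{\sqrt2}+\frac12\sum_{k=1}^nd_k^2\Big(\phi-\cos\frac\psi{\sqrt2}\Big)^{2k}.
\end{equation}
The terms with $k\ge2$ vanish to at least fourth order on the orbit (\ref{eq:exact}), so they change neither the kink nor $L$. All the traveling composite kinks of this family are therefore asymptotically stable when $d_1^2>d_c^2$ and $d_1^2\ne6$, for arbitrary $d_2,\dots,d_n$.

\section{Concluding remarks}

We have shown that the composite kink does not depend on fine-tuning. For all $\beta$ and $D$ it is the unique minimizer in its sector up to translation, saturates a Bogomol'nyi-type bound, and is orbitally stable. At and near $\beta=1/\sqrt2$, for $D>D_c$ and $D\ne6$, every small perturbation leaves the neighborhood of the kink. The coupling removes the shape mode of the $\phi^4$ kink and the threshold resonances of both constituents. The composite thus has a stability property that the sine-Gordon kink alone lacks.

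Some questions are not settled here. We have not estimated the width of the stable interval in $\beta$. The restriction $D>D_c$, $D\ne6$ is sharp for (S), but the failure of (S) does not imply that asymptotic stability fails. For $D<D_c$ one would have to decide whether the internal mode is damped by its higher harmonics, as in Refs.~\cite{KMM1,CLY}. The threshold cases $D=D_c$ and $D=6$, and the quantum correction to the mass, also remain open.

\end{document}
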